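\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Differentiability of unitarily invariant functions]{Higher order $\Sc^p$-differentiability and Koplienko trace formula for unitarily invariant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a symmetric function on $\ell^p$ and let $\Phi(X)=F(\lambda(X))$ be the corresponding function of a selfadjoint operator $X$ in the Schatten class $\Sc^p$. For $1<p\le2$ and $n\ge2$ we prove that $\Phi$ is of class $C^n$ if and only if $F$ is. In the Hilbert--Schmidt case, the bound on the $n$th derivative increases by a factor of at most $n-1$. For every $p>2$ the equivalence fails already when $n=2$, and a symmetric norm with modulus of smoothness of power type $2$ can generate an operator ideal without this property. We also extend the Koplienko trace formula from traces to all unitarily invariant $C^2$-functions on $\Sc^2$. One positive measure, depending only on the operator and its perturbation, represents the Taylor remainders of all such functions, in every order $n\geq2$ permitted by their smoothness.
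\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a separable infinite dimensional Hilbert space. For $1<p<\infty$, let $\Sc^p$ be the real Banach space of selfadjoint operators in the Schatten class of order $p$ on $\mathcal H$. Every continuous function $\Phi:\Sc^p\to\R$ that is invariant under unitary conjugation has the form
\begin{equation}\label{lift}
\Phi(X)=F(\lambda(X)),
\end{equation}
where $\lambda(X)$ lists the eigenvalues of $X$ and $F(x)=\Phi(\diag x)$ is a symmetric function on $\ell^p$. We call $\Phi$ the \emph{lift} of $F$. This paper is concerned with two questions. How smooth is $\Phi$? And how can its Taylor remainders be expressed through $F$?

Perturbation theory has concentrated on \emph{additive} functions $F(x)=\sum_jf(x_j)$. For these, $\Phi(X)=\Tr f(X)$, and the gradient of $\Phi$ is the operator function $f'(X)$. The differentiability of operator functions, first considered in \cite{DK}, was established to higher orders in \cite{ACDS,Pe06} under Wiener and Besov conditions. Coine, Le Merdy, Skripka and Sukochev \cite{CLSS} found that ordinary $C^n$-smoothness is enough in the Hilbert--Schmidt norm. Their theorem has since been extended to all $1<p<\infty$; see \cite{CCGP,Co,LMS}. These works use multiple operator integrals, whose symbols are divided differences of the single function $f$.

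General symmetric functions have been studied mainly for $N\times N$ matrices. Davis \cite{Da} showed that convexity passes from $F$ to $\Phi$. Ball \cite{Ba} conjectured that the class $C^n$ does too, and this was proved for fixed $N$ by Sylvester \cite{Sy}; see also \cite{LSe,Si}. The problem does not reduce to the additive one by the chain rule, because a symmetric $C^n$-function is in general only a $C^{[n/N]}$-function of the power sums \cite{Bar}. In infinite dimension, first order smoothness of symmetric norms was lifted in \cite{Ar}, and the higher order smoothness of the $\Sc^p$-norm was determined in \cite{PS}.

Our first main result (Theorem \ref{ThmDiff}) states that, for $1<p\le2$ and $n\ge2$,
\begin{equation}\label{equiv}
\Phi\in C^n(\Sc^p)\iff F\in C^n(\ell^p).
\end{equation}
It comes with explicit bounds. For $p=2$ they give
\[
\bigl|D^n\Phi(A)[K,\ldots,K]\bigr|\le(n-1)\,\|K\|_2^n\,\sup_x\|D^nF(x)\|.
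\]
A version for Hilbert--Schmidt perturbations of an arbitrary selfadjoint operator is given in Corollary \ref{CorArb}. In contrast with the additive theory, the range of exponents cannot be enlarged: Theorem \ref{ThmCounter} shows that \eqref{equiv} is false for $n=2$ and every $p>2$.

Koplienko \cite{Ko} associated with a selfadjoint operator $A$ and a perturbation $K\in\Sc^2$ a positive integrable function $\eta$ such that
\begin{equation}\label{Kop}
\Tr\Big(f(A+K)-f(A)-\frac{d}{dt}f(A+tK)_{|t=0}\Big)=\int_\R f''(s)\,\eta(s)\,ds.
\end{equation}
The class of admissible $f$ was enlarged in \cite{Pe05} and \cite{CLSS}, and the analogues of higher order were obtained in \cite{PSS}. Hein\"avaara \cite{He} attached to two Hermitian matrices a positive measure on the plane, and used it to determine the sign of the higher derivatives of $\Tr f(A+tK)$. This contains Stahl's solution \cite{St} of the Bessis--Moussa--Villani conjecture. See \cite{PrS} for recent infinite dimensional versions. All these results concern additive functions.

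Our second main result (Theorem \ref{ThmTrace}) removes additivity. Given $A,K\in\Sc^2$, we construct a positive measure $\mu$ of mass $\frac12\|K\|_2^2$ on triples $(a,k,u)$ of sequences, with $\|u\|_2=1$, such that
\begin{equation}\label{general}
\Phi(A+tK)-\Phi(A)-t\,D\Phi(A)[K]=t^2\int D^2F(a+tk)[u,u]\,d\mu(a,k,u)
\end{equation}
for every symmetric $F\in C^2(\ell^2)$ and every $t\in\R$. The measure does not depend on $t$, and the right hand side evaluates $F$ only along straight lines. The same measure therefore yields the formulas of all higher orders. Since $\mu$ is positive, it also carries differential inequalities from $F$ to $\Phi$ (Corollary \ref{CorIneq}).

Both results come from one identity for the eigenvalues of $K+\tau A$ with nonreal $\tau$, which we prove in Section \ref{SecPencil} by Green's formula. The use of nonreal eigenvalues of a Hermitian pencil is taken from \cite{St} (see also \cite{Er}) and \cite{He}. The latter is the closest earlier work: for additive $F$ our identity amounts to a reparametrization of Hein\"avaara's measure, and we claim nothing new in that case. What is new is that all the eigenvalues are followed together, as one vector. This vector turns out to be a quotient of harmonic functions, as in Doob's $h$-transform, and so it can be inserted into an arbitrary function of $N$ variables. Section \ref{SecApprox} prepares the passage to infinite dimension. The main theorems are proved in Sections \ref{SecDiff} and \ref{SecTrace}, and the counterexamples are in Section \ref{SecCounter}.

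Our notation is as follows. Sequence spaces are real, and $C^n$ refers to Fr\'echet derivatives. We write $\|D^jF(x)\|$ for the norm of a $j$-linear form, and $h^j$ for the argument $h$ repeated $j$ times. A function is \emph{symmetric} if it is invariant under permutations of the coordinates. The space of Hermitian $N\times N$ matrices is denoted by $\M_N$, and \eqref{lift} also defines the lift to $\M_N$ of a symmetric function on $\R^N$. For a finite orthonormal system $e=(e_j)$ we put $\diag_eX=(\langle Xe_j,e_j\rangle)_j$. Recall that
\begin{equation}\label{pinch}
\|\diag_eX\|_p\le\|X\|_p,\qquad 1\le p\le\infty.
\end{equation}
Finally, $\C_+$ is the open upper half-plane and $m$ is planar Lebesgue measure.

\section{Eigenvalues of a Hermitian pencil}\label{SecPencil}

Throughout this section $A,K\in\M_N$ are fixed. We need the following facts from analytic perturbation theory, including Rellich's theorem; see \cite[Chapter II, \S\S1, 2 and 6]{Ka}.

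\begin{itemize}
\item There is a finite set $\Sigma\subset\C_+$ with the following property. Near each point of $\overline{\C_+}\setminus\Sigma$, the eigenvalues of $K+\tau A$, with algebraic multiplicities, are the coordinates of a holomorphic function $y(\tau)\in\C^N$. This function is real for real $\tau$ and is unique up to a permutation of the coordinates.
\item Near $\tau_0\in\Sigma$ the eigenvalues are given by Puiseux series. In particular, $y'(\tau)=O(|\tau-\tau_0|^{1/N-1})$.
\item Near $z=0$, the eigenvalues of $A+zK$ are the coordinates of a holomorphic function $x(z)$ which is real for real $z$. The vectors
\[
\alpha=x(0),\qquad d=x'(0)
\]
are the diagonals of $A$ and $K$ in some orthonormal eigenbasis of $A$. For large $|\tau|$ one may take $y(\tau)=\tau x(1/\tau)$.
\end{itemize}

For $\tau\in\C_+\setminus\Sigma$, define $a(\tau),k(\tau)\in\R^N$ and $v(\tau)\in\C^N$ by
\begin{equation}\label{akv}
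y=k+\tau a,\qquad v=y'-a.
\end{equation}
Thus $a=\im y/\im\tau$. The triple $(a,k,v)$ is determined up to a simultaneous permutation of coordinates, and we fix a Borel choice. The integrands below do not depend on this choice. We extend $D^2F$ to complex vectors bilinearly, so that
\[
D^2F(x)[v,\bar v]=D^2F(x)[\re v,\re v]+D^2F(x)[\im v,\im v].
\]

\begin{proposition}\label{Identity}
Let $F\in C^2(\R^N)$ be symmetric and let $\Phi$ be its lift. For every $t\in\R$,
\begin{equation}\label{identity}
\Phi(A+tK)=F(\alpha+td)+\frac{t^2}{\pi}\int_{\C_+}D^2F(a+tk)[v,\bar v]\,dm(\tau).
\end{equation}
\end{proposition}

We begin with the elementary properties of $a$, $k$ and $v$.

\begin{lemma}\label{Basic}\
\begin{enumerate}
\item[(i)] For each $\tau\in\C_+\setminus\Sigma$ there is an orthonormal basis $e$ of $\C^N$ with $a(\tau)=\diag_eA$ and $k(\tau)=\diag_eK$. In particular, $a$ and $k$ are bounded.
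\item[(ii)] Locally, $k$ extends smoothly across the real axis, and $k(0)$ lists the eigenvalues of $K$. Near $\tau=\infty$ it is a smooth function of $1/\tau$, with value $d$ at infinity.
\item[(iii)] $\int_{\C_+}\|v\|_2^2\,dm<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a basis that triangularizes $K+\tau A$, the diagonal entries are the eigenvalues. After reordering the basis, $y=\diag_eK+\tau\diag_eA$. Both diagonals are real, so they equal $k$ and $a$.

(ii) If $g$ is holomorphic near a real point and real on the real axis, then $\im g(\tau)/\im\tau$ extends to a real analytic function that equals $g'$ on the axis. Apply this to $a=\im y/\im\tau$ and note that $k=\re y-a\re\tau$. For large $|\tau|$ put $z=1/\tau$. Then $x(z)=a+zk$, so $k=\im x(z)/\im z$, and the same remark applies.

(iii) The function $v$ is bounded near each real point, and is $O(|\tau-\tau_0|^{1/N-1})$ near $\tau_0\in\Sigma$. At infinity, $y=\tau\alpha+d+\sum_{j\ge1}c_j\tau^{-j}$ with real $c_j$. Since $|\im\tau^{-j}|\le j|\tau|^{-j-1}\im\tau$, both $y'$ and $a$ are equal to $\alpha+O(|\tau|^{-2})$. Hence $v=O(|\tau|^{-2})$.
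\end{proof}

\begin{lemma}\label{Green}
For every symmetric $F\in C^2(\R^N)$,
\[
F(\lambda(K))-F(d)=\frac1\pi\int_{\C_+}D^2F(k)[v,\bar v]\,dm(\tau).
\]
\end{lemma}

\begin{proof}
Put
\[
h(\tau)=\im(-1/\tau)=\frac{\im\tau}{|\tau|^2},\qquad g(\tau)=F(k(\tau)),\qquad U=hg.
\]
As $F$ is symmetric, $g$ is a single valued $C^2$-function on $\overline{\C_+}\setminus\Sigma$. By \eqref{akv}, $hk=\im(-y/\tau)$. So $h$ and $hk$ are both harmonic, locally on $\C_+\setminus\Sigma$, and hence $h\Delta k+2\nabla h\cdot\nabla k=0$. The terms of $\Delta U$ that contain $DF$ therefore cancel, and
\[
\Delta U=4h\,D^2F(k)[\partial k,\overline{\partial k}],\qquad\text{where }\partial=\partial/\partial\tau.
\]
Applying $\partial$ to $y=k+\tau a$ and to $\bar y=k+\bar\tau a$ gives $v=\partial k+\tau\partial a$ and $0=\partial k+\bar\tau\partial a$. Thus $\partial k=-\bar\tau v/(\tau-\bar\tau)$, and we obtain
\begin{equation}\label{laplace}
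(\im\tau)\,\Delta U=D^2F(k)[v,\bar v].
\end{equation}

Apply Green's second formula to $U$ and the harmonic function $\im\tau$ on the half-annulus $\{\tau\in\C_+:r<|\tau|<R\}$, from which discs of radius $\varepsilon$ around the points of $\Sigma$ have been removed. Here $r$ is small and $R$ is large. Both functions vanish on the two real segments, so these contribute nothing. On the small circles, $U$ is bounded and $\nabla U=O(\varepsilon^{1/N-1})$, so their contribution tends to $0$ with $\varepsilon$. On the semicircle $\tau=\rho e^{i\theta}$ we have $\im\tau=\rho\sin\theta$ and $U=g\sin\theta/\rho$. Consequently,
\[
\int_{\{r<|\tau|<R\}\cap\C_+}(\im\tau)\,\Delta U\,dm=J(R)-J(r),
\]
where
\[
J(\rho)=\int_0^\pi\Big(\rho\frac{\partial g}{\partial\rho}-2g\Big)\sin^2\theta\,d\theta.
\]
By Lemma \ref{Basic}(ii), $J(r)\to-\pi F(\lambda(K))$ as $r\to0$, and $J(R)\to-\pi F(d)$ as $R\to\infty$. The result follows from \eqref{laplace} and Lemma \ref{Basic}(iii).
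\end{proof}

\begin{proof}[Proof of Proposition \ref{Identity}]
The case $t=0$ is trivial. Let $t\ne0$ and $s=1/t$. Replacing $K$ by $K+sA$ replaces $y(\tau)$ by
\[
y(\tau+s)=(k+sa)(\tau+s)+\tau\,a(\tau+s).
\]
So $(a,k,v)$ becomes $(a,k+sa,v)$, evaluated at $\tau+s$. Also $x(z)$ becomes $(1+sz)\,x(z/(1+sz))$, so $d$ becomes $d+s\alpha$. Apply Lemma \ref{Green} to the pair $(A,K+sA)$ and to the function $x\mapsto F(tx)$. Since $m$ is invariant under real translations, the result is \eqref{identity}.
\end{proof}

It is convenient to rewrite \eqref{identity} in terms of a single finite measure.

\begin{proposition}\label{Measure}
There is a positive Borel measure $\mu=\mu_{A,K}$ on the set of triples $(a,k,u)\in(\R^N)^3$, of total mass $\frac12\|K\|_2^2$, with the following properties.
\begin{enumerate}
\item[(i)] For almost every triple, $\|u\|_2=1$, and there are an orthonormal basis $e$ of $\C^N$ and $s\in[0,1]$ such that $a=\diag_eA$ and $k=s\diag_eK$.
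\item[(ii)] For every symmetric $F\in C^2(\R^N)$ and every $t\in\R$,
\[
\Phi(A+tK)-\Phi(A)-t\,DF(\alpha)[d]=t^2\int D^2F(a+tk)[u,u]\,d\mu.
\]
\item[(iii)] For every even symmetric $G\in C^2(\R^N)$,
\[
G(\lambda(K))-G(0)=\int D^2G(k)[u,u]\,d\mu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be the sum of three measures. The first two are the images of $\pi^{-1}\|w\|_2^2\,dm$ under $\tau\mapsto(a,k,w/\|w\|_2)$, for $w=\re v$ and for $w=\im v$. The third is the image of $(1-s)\|d\|_2^2\,ds$ on $[0,1]$ under $s\mapsto(\alpha,sd,d/\|d\|_2)$. Zero vectors carry no mass and are disregarded.

Property (i) follows from Lemma \ref{Basic}(i) and the description of $\alpha$ and $d$. Property (ii) is \eqref{identity} combined with Taylor's formula for $F(\alpha+td)$. Property (iii) is Lemma \ref{Green} combined with Taylor's formula for $G(d)$, since $DG(0)=0$. Taking $G(x)=\|x\|_2^2$ gives the total mass.
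\end{proof}

For $n\ge2$ we set
\[
c_{n,2}=n-1,\qquad c_{n,p}=\frac{n(n-1)}{2(p-1)}\quad(1<p<2).
\]
We will use the classical inequality (see \cite{BCL})
\begin{equation}\label{UC}
\|x+h\|_p^2+\|x-h\|_p^2\ge2\|x\|_p^2+2(p-1)\|h\|_p^2,\qquad x,h\in\ell^p,\quad1<p\le2.
\end{equation}

\begin{lemma}\label{Moments}
For $n\ge2$ and $1<p\le2$,
\[
n(n-1)\int\|k\|_p^{n-2}\|u\|_p^2\,d\mu\le c_{n,p}\|K\|_p^n.
\]
\end{lemma}

\begin{proof}
For $p=2$, apply Proposition \ref{Measure}(iii) to $G(x)=\|x\|_2^n$, which satisfies $D^2G(k)[u,u]\ge n\|k\|_2^{n-2}\|u\|_2^2$.

For $p<2$, let $G$ be the convolution of $\|\cdot\|_p^2$ with a smooth, even, symmetric probability density of small support. By \eqref{UC}, $D^2G(k)[u,u]\ge2(p-1)\|u\|_p^2$. Apply Proposition \ref{Measure}(iii) and shrink the support. This gives
\[
2(p-1)\int\|u\|_p^2\,d\mu\le\|K\|_p^2.
\]
It remains to note that $\|k\|_p\le\|K\|_p$ almost everywhere, by \eqref{pinch}.
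\end{proof}

\section{Approximation by matrices}\label{SecApprox}

Fix an orthonormal basis of $\mathcal H$ and regard $\M_N$ as the upper left corner of $\Sc^p$. The union $\M=\bigcup_N\M_N$ is dense in $\Sc^p$. The compression $X_N\in\M_N$ of $X\in\Sc^p$ converges to $X$ and satisfies $\|X_N\|_p\le\|X\|_p$. We identify $\R^N$ with the sequences supported in $\{1,\ldots,N\}$.

Let $F$ be a continuous symmetric function on $\ell^p$. If two sequences have the same nonzero terms, with multiplicities, then deleting the terms of modulus less than $\varepsilon$ leaves two sequences that are permutations of each other. Letting $\varepsilon\to0$ shows that $F$ takes the same value at both. Hence \eqref{lift} does not depend on how the eigenvalues are listed, and the restriction of $\Phi$ to $\M_N$ is the lift of the restriction of $F$ to $\R^N$.

The lift $\Phi$ is continuous. To see this, list the positive eigenvalues in the odd positions and the negative ones in the even positions, each by decreasing modulus and completed by zeros. Every coordinate of $\lambda(X)$ is then continuous in $X$, and so is $\|\lambda(X)\|_p=\|X\|_p$. Therefore $\lambda:\Sc^p\to\ell^p$ is continuous.

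For $X\in\Sc^p$, let $\Delta(X)\subset\ell^p$ be the set of all $s\diag_eX$, where $s\in[0,1]$ and $e$ is a finite orthonormal system. This set is relatively compact modulo permutations, in the following sense.

\begin{lemma}\label{Compact}
Let $1<p<\infty$ and $X,Y\in\Sc^p$. There is a compact set $Q\subset\ell^p\times\ell^p$ that contains every pair $(a,k)\in\Delta(X)\times\Delta(Y)$ after the coordinates have been permuted so that $|a_j|+|k_j|$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Write each of $X$ and $Y$ as a finite rank operator plus an operator of $\Sc^p$-norm at most $\varepsilon$. By \eqref{pinch}, the sequence $(|a_j|+|k_j|)_j$ is dominated by a sum $b+b'$ of nonnegative sequences with $\|b\|_1\le C_\varepsilon$ and $\|b'\|_p\le2\varepsilon$. The constant $C_\varepsilon$ does not depend on $(a,k)$.

Removing the $M$ largest terms of $b$ leaves a sequence of $\ell^p$-norm at most $C_\varepsilon M^{1/p-1}$. So the tail after $M$ terms of the nonincreasing rearrangement of $(|a_j|+|k_j|)_j$ has norm at most $C_\varepsilon M^{1/p-1}+2\varepsilon$. The rearranged pairs are thus bounded and have uniformly small tails, which implies relative compactness.
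\end{proof}

The next lemma is a form of the converse to Taylor's theorem. Suppose that $\Psi:\M\to\R$ is of class $C^n$ on each $\M_N$. For $A\in\M$, the derivatives $D^j\Psi(A)$ are then well defined multilinear forms on $\M$, and we put
\[
T_A(K)=\sum_{j=0}^n\frac1{j!}D^j\Psi(A)[K^j].
\]

\begin{lemma}\label{Extension}
Suppose that for every $A_0\in\Sc^p$ and $\varepsilon>0$ there are $\delta,C>0$ such that
\[
\|D^j\Psi(A)\|\le C\quad(1\le j\le n),\qquad|\Psi(A+K)-T_A(K)|\le\varepsilon\|K\|_p^n
\]
whenever $A,K\in\M$, $\|A-A_0\|_p<\delta$ and $\|K\|_p<\delta$. Here the norms of the forms are taken with respect to $\|\cdot\|_p$. Then $\Psi$ extends to a function in $C^n(\Sc^p)$.
\end{lemma}

\begin{proof}
Let $A\neq A'$ be elements of $\M$ within $\delta/4$ of $A_0$, and put $r=\|A-A'\|_p$. Consider the polynomial
\[
P(K)=T_{A'}(K)-T_A(A'-A+K).
\]
Comparing both terms with $\Psi(A'+K)$ shows that $|P(K)|\le(1+2^n)\varepsilon r^n$ for $\|K\|_p\le r$. The $n$th difference of $P$ with steps $K_1,\ldots,K_n$ is equal to $(D^n\Psi(A')-D^n\Psi(A))[K_1,\ldots,K_n]$. Taking steps of norm $r/n$, we get
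\[
\|D^n\Psi(A')-D^n\Psi(A)\|\le(2n)^n(1+2^n)\varepsilon.
\]
Hence $D^n\Psi(A)$ has a limit, among the bounded $n$-linear forms, as $A\to A_0$ within $\M$. The same holds for $\Psi$ and its lower derivatives, because they are Lipschitz near $A_0$.

These limits define continuous maps $\Psi_j$ on $\Sc^p$, for $0\le j\le n$. The identities
\[
\Psi_j(A+K)-\Psi_j(A)=\int_0^1\Psi_{j+1}(A+sK)[K,\,\cdot\,]\,ds,\qquad j<n,
\]
hold on $\M$, and hence on $\Sc^p$ by continuity. So $\Psi_0\in C^n(\Sc^p)$ and $D^j\Psi_0=\Psi_j$.
\end{proof}

\section{Differentiability of $X\mapsto F(\lambda(X))$ on $\Sc^p$}\label{SecDiff}

We now come to the first main result.

\begin{theorem}\label{ThmDiff}
Let $1<p\le2$ and $n\ge2$. Let $F$ be a continuous symmetric function on $\ell^p$ and let $\Phi$ be its lift.
\begin{enumerate}
\item[(i)] $\Phi\in C^n(\Sc^p)$ if and only if $F\in C^n(\ell^p)$.
\item[(ii)] In this case, for all $A,K\in\Sc^p$,
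\[
\bigl|D^n\Phi(A)[K^n]\bigr|\le c_{n,p}\,\|K\|_p^n\sup_{\|x\|_p\le\|A\|_p}\|D^nF(x)\|.
\]
\end{enumerate}
\end{theorem}

We treat matrices first. The regularity assertion in the next lemma is the theorem of \cite{Sy}, which is recovered along the way. What we need are the formulas.

\begin{lemma}\label{Matrix}
Let $n\ge2$ and let $F\in C^n(\R^N)$ be symmetric. Then $\Phi\in C^n(\M_N)$. For $A,K\in\M_N$ and $\mu=\mu_{A,K}$ we have $D\Phi(A)[K]=DF(\alpha)[d]$ and
\begin{equation}\label{derivative}
D^j\Phi(A)[K^j]=j(j-1)\int D^jF(a)[k^{j-2},u,u]\,d\mu,\qquad2\le j\le n.
\end{equation}
Moreover, for $1<p\le2$,
\begin{equation}\label{remainder}
\Bigl|\Phi(A+K)-\sum_{j=0}^n\frac1{j!}D^j\Phi(A)[K^j]\Bigr|\le\frac{c_{n,p}}{n!}\,\omega\,\|K\|_p^n.
\end{equation}
Here $\omega$ is the supremum of $\|D^nF(\diag_e(A+sK))-D^nF(\diag_eA)\|$ over all orthonormal bases $e$ of $\C^N$ and all $s\in[0,1]$, the norm being taken with respect to $\|\cdot\|_p$.
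\end{lemma}

\begin{proof}
Suppose first that $F$ is a symmetric polynomial. Then $\Phi$ is a polynomial, and the formulas for its derivatives follow by comparing powers of $t$ in Proposition \ref{Measure}(ii). By Lemma \ref{Moments}, \eqref{pinch} and polarization, the $C^n$-norm of $\Phi$ on the ball $\{\|X\|_2\le R\}$ is at most a constant times the $C^n$-norm of $F$ on $\{\|x\|_2\le R\}$.

A general $F$ is a limit of polynomials in $C^n$ on each ball, and by averaging over permutations these can be taken symmetric. Their lifts form a Cauchy sequence in $C^n$ on the corresponding ball of $\M_N$. So $\Phi\in C^n(\M_N)$, and the formulas pass to the limit.

By Proposition \ref{Measure}(ii) and \eqref{derivative}, the expression inside the modulus in \eqref{remainder} is equal to
\[
\int\Big(D^2F(a+k)[u,u]-\sum_{i=0}^{n-2}\frac1{i!}D^{i+2}F(a)[k^i,u,u]\Big)\,d\mu.
\]
By Taylor's formula and Proposition \ref{Measure}(i), the integrand has modulus at most $\omega\|k\|_p^{n-2}\|u\|_p^2/(n-2)!$. Lemma \ref{Moments} now gives \eqref{remainder}.
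\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDiff}]
If $\Phi$ is of class $C^n$, then so is $F(x)=\Phi(\diag x)$.

Conversely, let $F\in C^n(\ell^p)$, $A_0\in\Sc^p$ and $\varepsilon>0$. By Lemma \ref{Compact}, every element of $\Delta(A_0)$ can be permuted into a fixed compact set. The derivatives of $F$ are continuous, and permutations are isometries that preserve $F$. Hence there are $\delta,C>0$ such that
\begin{equation}\label{near}
\|D^jF(x')\|\le C\quad(1\le j\le n),\qquad\|D^nF(x')-D^nF(x)\|\le\varepsilon
\end{equation}
whenever $x\in\Delta(A_0)$ and $\|x'-x\|_p<2\delta$.

Let $A,K\in\M_N$ with $\|A-A_0\|_p<\delta$, and let $e$ be an orthonormal basis of $\C^N$. By \eqref{pinch}, $\diag_eA$ lies within $\delta$ of the point $\diag_eA_0\in\Delta(A_0)$. It follows from \eqref{near}, Lemmas \ref{Matrix} and \ref{Moments}, and polarization that the forms $D^j\Phi(A)$, $1\le j\le n$, are bounded independently of $A$ and $N$.

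If in addition $\|K\|_p<\delta$, then $\diag_e(A+sK)$ lies within $2\delta$ of $\diag_eA_0$ for all $s\in[0,1]$. So \eqref{remainder} holds with $\omega\le2\varepsilon$. By Lemma \ref{Extension}, the restriction of $\Phi$ to $\M$ extends to a $C^n$-function on $\Sc^p$. Since $\Phi$ is continuous, this extension is $\Phi$ itself. This proves (i).

For $A,K\in\M$, assertion (ii) follows from \eqref{derivative}, Lemma \ref{Moments} and the bound $\|a\|_p\le\|A\|_p$. In general, apply it to the compressions $A_N,K_N$ and let $N\to\infty$.
\end{proof}

The estimates just used do not involve the size of $A$, so they also apply to noncompact operators. By the Weyl--von Neumann theorem \cite[Theorem X.2.1]{Ka}, every selfadjoint operator, bounded or not, differs from a diagonal one by an element of $\Sc^2$. It is therefore enough to consider the affine space $\Gamma+\Sc^2$, where $\Gamma=\diag\gamma$ and $\gamma$ is an arbitrary real sequence.

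Let $c_{00}$ be the space of finitely supported sequences. Let $F$ be a function on $\gamma+c_{00}$ that is invariant under finite permutations. For $K\in\M_N$ put
\[
\Phi(\Gamma+K)=F(\lambda(\Gamma_N+K),\gamma_{N+1},\gamma_{N+2},\ldots).
\]
By symmetry, this does not depend on the choice of $N$.

\begin{corollary}\label{CorArb}
Let $n\geq2$ and let $F$ be of class $C^n$ on each $\gamma+\R^N$. Suppose that, with respect to $\|\cdot\|_2$, the derivatives $D^jF$, $2\le j\le n$, are bounded and $D^nF$ is uniformly continuous. Then
\[
\Psi(K)=\Phi(\Gamma+K)-\Phi(\Gamma)-\sum_j\partial_jF(\gamma)K_{jj},\qquad K\in\M,
\]
extends to a function in $C^n(\Sc^2)$. For $2\le j\le n$ and $A,K\in\Sc^2$,
\[
|D^j\Psi(A)[K^j]|\le(j-1)\,\|K\|_2^j\,\sup_x\|D^jF(x)\|.
\]
\end{corollary}

\begin{proof}
Apply Lemmas \ref{Matrix} and \ref{Moments} at the points $\Gamma_N+A$, $A\in\M_N$, to the symmetric function $x\mapsto F(x,\gamma_{N+1},\ldots)$ on $\R^N$. This gives the stated bounds on $\M$. It also gives \eqref{remainder} with $\omega\to0$ as $\|K\|_2\to0$, uniformly in $A$ and $N$.

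By symmetry, $\partial_iF(\gamma)=\partial_jF(\gamma)$ whenever $\gamma_i=\gamma_j$. The formula for the first derivative in Lemma \ref{Matrix} therefore yields $D\Psi(0)=0$. Since $D^2\Psi$ is bounded, $D\Psi$ is bounded on bounded sets. Now apply Lemma \ref{Extension}.
\end{proof}

For $F(x)=\sum_j(f(x_j)-f(\gamma_j))$, the function $\Psi$ is the Koplienko remainder at $\Gamma$. Its gradient is the map $K\mapsto f'(\Gamma+K)-f'(\Gamma)$, of the type studied in \cite{CLSS,LMS}.

\section{The Koplienko formula for unitarily invariant functions}\label{SecTrace}

The following is the second main result. The measure in it depends on $A$ and $K$ only.

\begin{theorem}\label{ThmTrace}
Let $A,K\in\Sc^2$. There is a positive Borel measure $\mu$ on $\ell^2\times\ell^2\times\ell^2$, of total mass $\frac12\|K\|_2^2$, such that
\begin{equation}\label{trace}
\Phi(A+tK)-\Phi(A)-t\,D\Phi(A)[K]=t^2\int D^2F(a+tk)[u,u]\,d\mu(a,k,u)
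\end{equation}
for every symmetric $F\in C^2(\ell^2)$ and every $t\in\R$. The measure is carried by triples for which $(a,k)$ lies in a fixed compact set, $\|u\|_2=1$, and
\begin{equation}\label{support}
\|a\|_2\le\|A\|_2,\qquad\|k\|_2\le\|K\|_2,\qquad\min\sigma(K)\le k_j\le\max\sigma(K)\ \text{ for all }j.
\end{equation}
\end{theorem}

We obtain $\mu$ as a limit of the measures of Section \ref{SecPencil}. The difficulty is that the unit vectors $u$ do not remain in a compact set, even after permutations. The next lemma shows that the mass they lose can be collected in one additional coordinate. Let $(\delta_j)$ be the canonical basis of $\ell^2$, and put
\[
L=\{x\in\ell^2:x_1=0\}.
\]
Let $B$ be the closed unit ball of $L$ with the weak topology, which is compact and metrizable. For $u\in B$ define the unit vector
\[
\hat u=u+(1-\|u\|_2^2)^{1/2}\delta_1.
\]

\begin{lemma}\label{Hessian}
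If $F\in C^2(\ell^2)$ is symmetric, then $(x,u)\mapsto D^2F(x)[\hat u,\hat u]$ is continuous on $L\times B$, where $L$ has the norm topology.
\end{lemma}

\begin{proof}
Let $H(x)$ be the selfadjoint operator that represents $D^2F(x)$, and put
\[
c(x)=H(x)_{11},\qquad T(x)=H(x)-c(x)I.
\]
We claim that, for $x\in L$, the operator $T(x)$ is compact and $T(x)\delta_1=0$.

By continuity, we may assume that $x$ has finite support. Then $Z=\{i:x_i=0\}$ is infinite and contains $1$, and $H(x)$ commutes with the permutations of $Z$. So $H(x)_{ii}=c(x)$ for $i\in Z$. Moreover, for each $j$, the entry $H(x)_{ij}$ has the same value for all $i\in Z\setminus\{j\}$. This value is $0$, because the columns of $H(x)$ are square summable. Thus $T(x)$ has nonzero entries only in the rows and columns indexed by the support of $x$, and the claim follows.

We deduce that
\[
D^2F(x)[\hat u,\hat u]=c(x)+\langle T(x)u,u\rangle.
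\]
The right hand side is jointly continuous, since $T$ is norm continuous and takes compact values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTrace}]
Let $A_N,K_N$ be the compressions of $A,K$. By Proposition \ref{Measure}(i), the measure $\mu_{A_N,K_N}$ is carried by triples with $(a,k)\in\Delta(A)\times\Delta(K)$. These triples satisfy \eqref{support}; note that $0\in\sigma(K)$.

Permute the coordinates of each triple simultaneously, in a Borel way, so that $|a_j|+|k_j|$ is nonincreasing. Then shift them to the positions $2,\ldots,N+1$. Since $F$ is symmetric, this does not change $D^2F(a+tk)[u,u]$. Let $\mu_N$ be the resulting image of $\mu_{A_N,K_N}$.

By Lemma \ref{Compact}, all the $\mu_N$ are carried by $Q\times B$, where $Q$ is a compact subset of $L\times L$ on which \eqref{support} holds. Also $\hat u=u$ for $\mu_N$-almost every triple. By Proposition \ref{Measure}(ii) and Lemma \ref{Matrix},
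\[
\Phi(A_N+tK_N)-\Phi(A_N)-t\,D\Phi(A_N)[K_N]=t^2\int_{Q\times B}D^2F(a+tk)[\hat u,\hat u]\,d\mu_N.
\]

The masses $\frac12\|K_N\|_2^2$ converge to $\frac12\|K\|_2^2$, and $Q\times B$ is compact and metrizable. So a subsequence of $(\mu_N)$ converges weak$^*$ to a positive measure $\mu_\infty$ of mass $\frac12\|K\|_2^2$. This subsequence does not depend on $F$ or $t$. Along it, the right hand side converges by Lemma \ref{Hessian}. The left hand side converges to that of \eqref{trace} by Theorem \ref{ThmDiff}.

The weak and norm topologies of $\ell^2$ have the same Borel sets. We may therefore take for $\mu$ the image of $\mu_\infty$ under $(a,k,u)\mapsto(a,k,\hat u)$.
\end{proof}

\begin{corollary}\label{CorHigher}
Let $n\geq2$ and let $F\in C^n(\ell^2)$ be symmetric. With the same measure $\mu$,
\begin{equation}\label{derinf}
D^n\Phi(A)[K^n]=n(n-1)\int D^nF(a)[k^{n-2},u,u]\,d\mu.
\end{equation}
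If $n\ge3$, then
\begin{multline*}
\Phi(A+K)-\sum_{j=0}^{n-1}\frac1{j!}D^j\Phi(A)[K^j]\\
=\int\!\!\int_0^1\frac{(1-s)^{n-3}}{(n-3)!}\,D^nF(a+sk)[k^{n-2},u,u]\,ds\,d\mu.
\end{multline*}
\end{corollary}

\begin{proof}
Since $(a,k)$ stays in a compact set, the integral in \eqref{trace} can be differentiated $n-2$ times in $t$. Comparing Taylor coefficients at $t=0$ gives \eqref{derinf}, and likewise in all orders between $2$ and $n$. The second formula follows by applying Taylor's formula with integral remainder to $s\mapsto D^2F(a+sk)[u,u]$.
\end{proof}

\begin{corollary}\label{CorIneq}
Let $n\geq2$ and let $F$ be a symmetric $C^n$-function on $\ell^2$ or on $\R^N$.
\begin{enumerate}
\item[(i)] If $D^nF(x)[k^{n-2},u,u]\ge0$ for all $x,k,u$, then $D^n\Phi(A)[K^n]\ge0$ for all $A,K$. If the hypothesis holds only for nonnegative sequences $k$, then the conclusion holds for $K\ge0$.
\item[(ii)] If $|D^nF(x)[k^{n-2},u,u]|\le M\|k\|_\infty^{n-2}D^2F(x)[u,u]$ for all $x,k,u$, then
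\[
|D^n\Phi(A)[K^n]|\le\tbinom n2M\,\|K\|_\infty^{n-2}\,D^2\Phi(A)[K,K].
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Use \eqref{derinf} in the orders $n$ and $2$, together with \eqref{support} and the positivity of $\mu$. For matrices, use \eqref{derivative} and Proposition \ref{Measure}(i) instead.
\end{proof}

\begin{remark}
Let $F(x)=\sum_jf(x_j)$, where $f\in C^2(\R)$ and $f(0)=f'(0)=0$. At $t=1$, the right hand side of \eqref{trace} is the integral of $f''$ against the positive measure $\int\sum_ju_j^2\,\epsilon_{a_j+k_j}\,d\mu$, where $\epsilon_s$ is the unit mass at $s$. So Koplienko's measure $\eta(s)\,ds$ in \eqref{Kop} is a projection of $\mu$.

Corollary \ref{CorIneq}(i) is the theorem of Davis \cite{Da} when $n=2$, and that of Hein\"avaara \cite{He} when $F$ is additive. It also applies to $(-1)^nF$ for $F(x)=\sum_\pi e^{-\langle w,\pi x\rangle}$, where $w\in[0,\infty)^N$ and $\pi$ runs over all permutations. Hence $t\mapsto\Phi(A+tK)$ is completely monotone for such $F$ whenever $K\ge0$. For $w=(1,0,\ldots,0)$ this is Stahl's theorem \cite{St}.
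\end{remark}

\section{The case $p>2$}\label{SecCounter}

In this section we show that the restriction $p\le2$ in Theorem \ref{ThmDiff} is necessary, and that the obstruction occurs even for norms. A norm has \emph{modulus of smoothness of power type} $2$ if there is a constant $C$ such that $\|x+h\|+\|x-h\|\le2+C\|h\|^2$ for all $h$ and all unit vectors $x$. Tomczak-Jaegermann \cite{TJ} proved that the operator ideal of a symmetric sequence space has this property when the space is $2$-convex and $q$-concave, for some $q<\infty$, with constants equal to $1$. Part (ii) below shows that the property itself need not pass from the sequence space to the ideal.

\begin{theorem}\label{ThmCounter}
Let $2<p<\infty$.
\begin{enumerate}
\item[(i)] There is a symmetric $F\in C^2(\ell^p)$, with bounded second derivative, whose lift to $\Sc^p$ is not twice differentiable.
\item[(ii)] There is an equivalent norm $\|\cdot\|_E$ on $\ell^p$, invariant under permutations and changes of sign, which has modulus of smoothness of power type $2$, although the norm $X\mapsto\|\lambda(X)\|_E$ on $\Sc^p$ does not.
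\end{enumerate}
\end{theorem}

Both examples are tested on the same operators. Put $\gamma_j=100^{-j}$ and $\Gamma=\diag\gamma$. Let $K_M$ be the direct sum of $M$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, acting on the first $2M$ coordinates. Then
\[
\|K_M\|_p^2=(2M)^{2/p}.
\]
For fixed $M$ and $t\to0$, the eigenvalues of $\Gamma\pm tK_M$ are given by
\begin{equation}\label{curve}
x(t)=\gamma+t^2w+O(t^4),\qquad w=\sum_{i=1}^M\frac{\delta_{2i-1}-\delta_{2i}}{\gamma_{2i-1}-\gamma_{2i}}.
\end{equation}
For every positive nonincreasing sequence $(\varepsilon_j)$,
\begin{equation}\label{gain}
\sum_j\varepsilon_j\gamma_jw_j\ge\sum_{i=1}^M\varepsilon_{2i-1}\ge M\varepsilon_{2M}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmCounter}]
(i) Let $O_j$ be the set of all permutations of $(\gamma_1,\ldots,\gamma_j,0,0,\ldots)$. Distinct points of $O_j$ are at distance at least $\gamma_j$. For $z\in O_j$, let $i(z)$ be the position of $\gamma_j$ in $z$. Choose $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,6^{-p}]$ and to $0$ on $[3^{-p},\infty)$, and define
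\[
B_j(x)=\sum_{z\in O_j}\chi\big(\gamma_j^{-p}\|x-z\|_p^p\big)\,\gamma_j\,(x_{i(z)}-\gamma_j).
\]
The supports of the terms are at distance at least $\gamma_j/3$ from each other. Since $p>2$, the function $\|\cdot\|_p^p$ is of class $C^2$, with derivatives that are bounded on bounded sets. So $B_j$ is a symmetric $C^2$-function, and by scaling
\[
\|D^lB_j(x)\|\le C\gamma_j^{2-l},\qquad l=0,1,2.
\]

The Hessian of $B_j$ vanishes outside the shell $\{\gamma_j/6\le\dist(x,O_j)\le\gamma_j/3\}$. These shells are pairwise disjoint. Indeed, for $j'>j$, every point of $O_{j'}$ is within $\gamma_j/99$ of $O_j$, and $\gamma_j/6-\gamma_j/99>\gamma_{j'}/3$. Hence, with $\varepsilon_j=1/\log(j+1)$, the series
\[
F=\sum_j\varepsilon_jB_j
\]
converges uniformly together with its first two derivatives. Thus $F\in C^2(\ell^p)$ is symmetric and $D^2F$ is bounded.

In a neighbourhood of $\gamma$ depending on $j$, we have $B_j(x)=\gamma_j(x_j-\gamma_j)$. So $DF(\gamma)=(\varepsilon_j\gamma_j)_j$. By \eqref{curve} and \eqref{gain},
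\[
\lim_{t\to0}\frac{\Phi(\Gamma+tK_M)+\Phi(\Gamma-tK_M)-2\Phi(\Gamma)}{t^2}\ge\frac{2M}{\log(2M+1)}.
\]
If $\Phi$ were twice differentiable at $\Gamma$, this limit would be at most $\|D^2\Phi(\Gamma)\|\,(2M)^{2/p}$. That is impossible for large $M$.

(ii) Let $q=p/(p-1)\in(1,2)$. We construct the dual ball by a formula of the kind used in \cite{ALM} to extend convex jets. Let $O$ be the orbit of $\gamma$ under permutations and changes of sign, and put
\[
\psi(\xi)=\sup_{z\in O}\Big(\langle z,\xi-z\rangle+\frac1{18}\|\xi-z\|_q^2\Big),\qquad\xi\in\ell^q.
\]

We first check that $\psi(\gamma)=0$. Let $z\in O\setminus\{\gamma\}$, and let $j$ be the first index with $z_j\ne\gamma_j$. Then $|z_j-\gamma_j|\ge\frac{99}{100}\gamma_j$, while $\|z-\gamma\|_1\le\frac{200}{99}\gamma_j$. Hence $\|z-\gamma\|_q\le3\|z-\gamma\|_2$. Since $\langle z,\gamma-z\rangle=-\frac12\|z-\gamma\|_2^2$, the term indexed by $z$ is nonpositive at $\xi=\gamma$. The term indexed by $\gamma$ vanishes there. So $\psi(\gamma)=0$. We also have
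\[
\psi(0)=-\|\gamma\|_2^2+\tfrac1{18}\|\gamma\|_q^2<0.
\]

The function $\psi$ is convex, is Lipschitz on bounded sets, tends to infinity at infinity, and is invariant under permutations and changes of sign. Therefore $\mathcal C=\{\psi\le0\}$ is the unit ball of an equivalent norm on $\ell^q$ with the same invariance. By \eqref{UC},
\[
\psi\Big(\frac{\xi+\xi'}2\Big)\le-\frac{q-1}{72}\|\xi-\xi'\|_q^2,\qquad\xi,\xi'\in\mathcal C.
\]
The Lipschitz property then gives $c>0$ such that
\[
(1+c\|\xi-\xi'\|_q^2)\,\frac{\xi+\xi'}2\in\mathcal C,\qquad\xi,\xi'\in\mathcal C.
\]
So this norm has modulus of convexity of power type $2$. By Lindenstrauss's duality formula \cite[Proposition 1.e.2]{LT}, the dual norm
\[
\|x\|_E=\sup_{\xi\in\mathcal C}\langle x,\xi\rangle,\qquad x\in\ell^p,
\]
has modulus of smoothness of power type $2$.

Since $\psi(\xi)\ge\langle\gamma,\xi\rangle-\|\gamma\|_2^2$, we have $\|\gamma\|_E\le\|\gamma\|_2^2$. Since $\gamma\in\mathcal C$, we have $\|x\|_E\ge\langle x,\gamma\rangle$ for all $x$. Using \eqref{curve}, and \eqref{gain} with $\varepsilon_j=1$, we find
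\[
\|\lambda(\Gamma\pm tK_M)\|_E\ge\langle x(t),\gamma\rangle\ge\|\lambda(\Gamma)\|_E+Mt^2+O(t^4).
\]
A modulus of smoothness of power type $2$ for the lifted norm would imply $M\le C(2M)^{2/p}$ for all $M$, which is false.
\end{proof}

\end{document}
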